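\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lipc}{\mathrm{Lip}_{\mathrm c}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}
\title[The optimal Orlicz bump]{The optimal Orlicz bump for boundedness of solutions to infinitely degenerate elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, the submultiplicative Young functions $\Phi$ for which an Orlicz-Sobolev inequality with bump $\Phi$ implies local boundedness of the weak solutions of
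\[
-\dv\mathcal A(x,u)\nabla u=\phi_0-\dv_A\vec\phi_1 ,
\]
where $\mathcal A$ is measurable and comparable to a matrix $A$ with Lipschitz square root. In the plane every bump suffices. For $n\ge3$ the condition $\int^\infty dt/\Phi(t)<\infty$ is necessary and sufficient, both for local boundedness and for the maximum principle. The counterexamples have $A$ smooth and diagonal, and for $n\ge4$ local boundedness fails even with zero right hand side. As an application, a lower bound $A\ge\diag(1,f(x_1)^2,\dots,f(x_1)^2)$ gives local boundedness when $\ln f$ is integrable, and for $n\geq 3$ this is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, and let $A(x)$ be a nonnegative symmetric matrix whose square root is bounded and Lipschitz in $\Omega$. Put $\nabla_A=\sqrt A\,\nabla$ and $\dv_A=\dv(\sqrt A\,\cdot)$. This paper concerns the quasilinear equation
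\begin{equation}\label{eq}
-\dv\mathcal A(x,u(x))\nabla u=\phi_0-\dv_A\vec\phi_1,\qquad x\in\Omega,
\end{equation}
where $\mathcal A$ is symmetric, Borel measurable, and satisfies, for some $0<\lambda\le\Lambda<\infty$,
\begin{equation}\label{struc}
\lambda A(x)\le\mathcal A(x,z)\le\Lambda A(x),\qquad\text{a.e. }x\in\Omega,\ \text{all }z\in\R .
\end{equation}

Korobenko, Rios, Sawyer and Shen \cite{KRSS} proved that weak solutions of \eqref{eq} with admissible right hand side are locally bounded when $A$ supports an Orlicz-Sobolev inequality
\begin{equation}\label{OS}
\|w\|_{L^\Phi}\le S\,\|\nabla_Aw\|_{L^1}
\end{equation}
with the bump $\Phi_m(t)=\exp\big(((\ln t)^{1/m}+1)^m\big)$, $m>2$. Some families of smaller bumps are treated in \cite{Mem,Ko}. Our aim is to find all the bumps for which this statement is true.

Say that $\Phi$ \emph{forces local boundedness in dimension $n$} if, for all $\Omega\subset\R^n$, $A$ and $\mathcal A$ as above such that \eqref{OS} holds in $\Omega$, every weak solution of \eqref{eq} with admissible right hand side is locally bounded. The remaining terms are defined in Section \ref{sec-abs}.

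\begin{theorem}[the optimal bump]\label{th-main}
A submultiplicative Young function $\Phi$ forces local boundedness in dimension $n\ge2$ if and only if either $n=2$ or
\begin{equation}\label{Dini}
\int_1^\infty\frac{dt}{\Phi(t)}<\infty .
\end{equation}
\end{theorem}

Thus an arbitrarily weak gain is enough in the plane. For $n\ge3$, the bump $t\ln t\,\ln\ln t\cdots(\ln^{(k)}t)^N$ works exactly when $N>1$. There are two geometric counterparts of Theorem \ref{th-main}. For measurable $f:\R\to[0,1]$ write
\[
A_f(x)=\diag\big(1,f(x_1)^2,\dots,f(x_1)^2\big).
\]

\begin{theorem}[geometric local boundedness and maximum principle]\label{th-geom}
Suppose that $A\ge cA_f$ in $\Omega$ for some $c>0$. Let $u$ be a weak subsolution of \eqref{eq}, with right hand side admissible in $\Omega$ with constant $\phi^*$.
\begin{enumerate}
\item If $\ln f\in L^1_{\mathrm{loc}}(\R)$, then $u$ is locally bounded above and $\esssup_\Omega u\le\sup_{\partial\Omega}u+C\phi^*$.
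\item If $n=2$ and $f>0$ a.e., then $u$ is locally bounded above.
\end{enumerate}
\end{theorem}

Only a lower bound on $A$ is assumed, and $f$ need not be monotone or regular. Part (1) covers the geometries $f_{k,\sigma}$ of \cite{KRSS} and the geometries $e^{-|x|^{-\sigma}}$, $\sigma<1$, of \cite{Mem}.

\begin{theorem}[geometric sharpness]\label{th-ex}
Let $n\ge3$ and $\Omega=(-1,1)^n$. Let $f:\R\to[0,1]$ be even, positive and nondecreasing on $(0,\infty)$, with $f(x)=O(|x|^p)$ at $0$ for every $p$, and suppose $\int_0^1\ln(1/f)=\infty$. Then there exist
\begin{enumerate}
\item a diagonal matrix $A$ with $\sqrt A\in C^\infty(\R^n)$ and $A_f\le A\le I$,
\item a matrix $\mathcal A=\mathcal A(x)$ satisfying \eqref{struc},
\item a strongly admissible $\phi_0\in\bigcap_{p<\infty}L^p(\Omega)$,
\end{enumerate}
such that the solution $u\in W^{1,2}_{A,0}(\Omega)$ of $-\dv\mathcal A\nabla u=\phi_0$ is essentially unbounded in every neighbourhood of the origin. If $n\ge4$, there are also $A$ and $\mathcal A$ as in {\rm(1)} and {\rm(2)} for which $\dv\mathcal A\nabla u=0$ has a weak solution that is essentially unbounded in every neighbourhood of the origin.
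\end{theorem}

Two related questions are not settled here: the optimal bump for \emph{homogeneous} equations when $n=3$, and the optimal bump for the \emph{global} maximum principle when $n=2$.

\subsection{Relation to other results in the literature}

The memoir \cite{Mem} uses De Giorgi iteration to obtain local boundedness for the bumps $t(\ln t)^N$, $N>1$, with $\vec\phi_1=0$. The strongest abstract result known to us is due to Korobenko \cite{Ko}. She treats $t\ln t\cdots(\ln^{(k)}t)^N$, $N>1$, in a weighted setting and with an $L^2$ version of \eqref{OS}. Global bounds under an Orlicz gain, for a different class of data, are in \cite{CMR}. Our proof that \eqref{Dini} is sufficient is the iteration of \cite{Mem,Ko} with step sizes read off from $\Phi$. Integral conditions on isoperimetric functions as criteria for boundedness go back to Maz'ya \cite{Ma}. The substance of the present paper lies in the other two assertions of Theorem \ref{th-main}.

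The first is necessity. The unbounded solutions in \cite{Mem} come from the operators $\partial_1^2+\partial_2^2+f(x_1)^2\partial_3^2$ of Kusuoka and Stroock \cite{KuSt}. These are hypoelliptic as soon as $x\ln f(x)\to0$, which might suggest that $\Phi(t)/(t\ln t)\to\infty$ is the right hypothesis. Theorem \ref{th-main} shows that it is not. Likewise, Theorem \ref{th-ex} applies when $\ln(1/f(x))=1/(|x|\ln\frac1{|x|})$ near $0$, although this $f$ satisfies the Kusuoka-Stroock condition.

The second is the planar case. Korobenko and Sawyer \cite{KoSa} removed the restriction on the order of vanishing for homogeneous planar equations comparable to $\diag(1,f(x)^2)$, under structural conditions on $f$. We use their trace idea in our last step. To reach general matrices and nonzero right hand sides, we prove an $L^1$ bound for the gradient of the Green function that is uniform in the degeneracy.

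\subsection{The abstract setting}\label{sec-abs}

The space $W_A^{1,2}$ consists of the $u\in L^2$ with $\nabla_Au\in L^2$ in the weak sense, and $W^{1,2}_{A,0}$ is the closure in it of $\Lipc$. Since $\sqrt A$ is Lipschitz, each $u\in W^{1,2}_A$ is locally a limit of smooth functions in this norm, by Friedrichs' lemma. Hence the usual product and truncation rules hold; see \cite{SaWh}. We let $\sup_{\partial\Omega}u$ be the infimum of the $k$ with $(u-k)^+\in W^{1,2}_{A,0}(\Omega)$. By \eqref{struc} we can write $\mathcal A(x,u(x))=\sqrt A\,M\sqrt A$ with $M$ measurable, symmetric and $\lambda I\le M\le\Lambda I$.

\begin{definition}[Weak solutions and admissible right hand sides]
Put $T(w)=\int(\phi_0w+\vec\phi_1\cdot\nabla_Aw)$. A function $u\in W_A^{1,2}(\Omega)$ is a \emph{weak subsolution} of \eqref{eq} if $\int M\nabla_Au\cdot\nabla_Aw\le T(w)$ for all nonnegative $w\in\Lipc(\Omega)$, and a \emph{weak solution} if equality holds. The right hand side is \emph{admissible} in an open set $B\subset\Omega$, with constant $\phi^*$, if $|T(w)|\le\phi^*\|\nabla_Aw\|_{1}$ for $w\in\Lipc(B)$. We call $\phi_0$ \emph{strongly admissible} if $\int|\phi_0w|\le C\|\nabla_Aw\|_1$ for $w\in\Lipc(\Omega)$.
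\end{definition}

By the Hahn-Banach theorem, an admissible $T$ has the form $T(w)=\int\vec b\cdot\nabla_Aw$ with $|\vec b|\le\phi^*$. A subsolution therefore satisfies
\begin{equation}\label{weak}
\int(M\nabla_Au-\vec b)\cdot\nabla_Aw\le0,\qquad 0\le w\in W^{1,2}_{A,0}(B).
\end{equation}

\begin{definition}[Orlicz-Sobolev inequality]
A \emph{Young function}, or bump, is a convex strictly increasing $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and $\Phi(t)/t\to\infty$. It is \emph{submultiplicative} if $\Phi(st)\le K\Phi(s)\Phi(t)$ for some $K$ and all $s,t\geq0$. We set $\|w\|_{L^\Phi}=\inf\{t>0:\int\Phi(|w|/t)\,dx\le1\}$, and say that \eqref{OS} \emph{holds in $B$} if it holds for all $w\in\Lipc(B)$.
\end{definition}

Theorem \ref{th-main} follows from the first and third of the next three theorems. The first two do not require submultiplicativity.

\begin{theorem}[abstract local boundedness]\label{th-loc}
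Let $B\subset\Omega$ be open. Every weak subsolution of \eqref{eq} is locally bounded above in $B$, provided that:
\begin{enumerate}
\item the right hand side is admissible in $B$,
\item \eqref{OS} holds in $B$ for a Young function $\Phi$,
\item either $n=2$ or $\Phi$ satisfies \eqref{Dini}.
\end{enumerate}
\end{theorem}

\begin{theorem}[abstract maximum principle]\label{th-max}
Suppose that the right hand side is admissible in $\Omega$, and that \eqref{OS} holds in $\Omega$ with $\Phi$ satisfying \eqref{Dini}. Then every weak subsolution satisfies $\esssup_\Omega u\le\sup_{\partial\Omega}u+C\phi^*$, where $C=C(\lambda,\Lambda,\Phi,S,|\Omega|)$.
\end{theorem}

\begin{theorem}[abstract sharpness]\label{th-sharp}
Let $n\ge3$, and let $\Phi$ be a submultiplicative Young function for which \eqref{Dini} fails. Then $f$ can be chosen in Theorem \ref{th-ex} so that the matrices $A$ given there satisfy \eqref{OS} in $\Omega$. In particular, the conclusions of Theorems \ref{th-loc} and \ref{th-max} both fail for $\Phi$.
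\end{theorem}

\begin{remark}
The inequalities assumed in \cite{KRSS} have the form $\Phi^{-1}(c\int\Phi(|w|))\le C\|\nabla_Aw\|_1$. Normalizing $w$ shows that they imply \eqref{OS}. For submultiplicative $\Phi$ the converse holds, because $\int\Phi(|w|)\le K\Phi(\|w\|_{L^\Phi})$. A metric with a sequence of cutoff functions is also assumed there; as $A$ is bounded, the Euclidean metric always has one. So Theorems \ref{th-loc} and \ref{th-max} contain the abstract local boundedness theorem and maximum principle of \cite{KRSS}, and our counterexamples satisfy their hypotheses with $\Phi$ in place of $\Phi_m$.
\end{remark}

\section{Preliminaries on Young functions}

Let $\rho:(0,\infty)\to(0,\infty)$ be nondecreasing. It is convenient to replace \eqref{OS} by the Faber-Krahn inequality
\begin{equation}\label{FK}
\|w\|_1\le\rho(m)\|\nabla_Aw\|_1\qquad\text{for }w\in\Lipc(B)\text{ with }|\{w\ne0\}|\le m .
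\end{equation}
For a Young function put $\rho_\Phi(m)=m\,\Phi^{-1}(1/m)$. This function is continuous and nondecreasing, and $\rho_\Phi(0+)=0$.

\begin{lemma}\label{lem-Young}
\begin{enumerate}
\item \eqref{OS} holds in $B$ if and only if \eqref{FK} holds with $\rho=S\rho_\Phi$.
\item \eqref{Dini} holds if and only if $\int_0^1\rho_\Phi(m)\,dm/m<\infty$.
\item If $\Phi$ is submultiplicative and \eqref{Dini} fails, then $\rho_\Phi(m)\ge c_\eps m^\eps$ on $(0,1]$ for every $\eps>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $|\{w\ne0\}|\le m$, Jensen's inequality gives $\|w\|_1\le\rho_\Phi(m)\|w\|_{L^\Phi}$. The converse is Maz'ya's truncation argument. Let $m(t)=|\{|w|>t\}|$ and $E(t)=\int_{\{|w|>t\}}|\nabla_Aw|$. Apply \eqref{FK} to $\min\{(|w|-t)^+,\delta\}$, divide by $\delta$, and let $\delta\to0$. This gives $m(t)\le-S\rho_\Phi(m(t))E'(t)$ for a.e. $t<\max|w|$. Hence
\[
\|w\|_{L^\Phi}\le\int_0^{\max|w|}\|\mathbf 1_{\{|w|>t\}}\|_{L^\Phi}\,dt=\int_0^{\max|w|}\frac{m(t)}{\rho_\Phi(m(t))}\,dt\le SE(0).
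\]

(2) By Fubini's theorem, $\int_0^1\Phi^{-1}(1/m)\,dm=\int_0^\infty\min\{1,1/\Phi(t)\}\,dt$.

(3) The function $s\mapsto\ln(K\Phi(e^s))$ is subadditive, so $\ln\Phi(t)/\ln t$ has a limit $p\ge1$ at infinity. If $p>1$ then \eqref{Dini} holds. So $p=1$, and $\Phi^{-1}(t)\ge t^{1-\eps}$ for large $t$.
\end{proof}

Applying \eqref{FK} to $w^2$ gives
\begin{equation}\label{FK2}
\|w\|_2\le2\rho(m)\|\nabla_Aw\|_2\qquad\text{for }w\in W^{1,2}_{A,0}(B)\text{ with }|\{w\ne0\}|<m .
\end{equation}
To pass from $\Lipc$ to its closure, take Lipschitz $w_i\to w$ and use $(|w_i|-\eps)^+$. For large $i$ this vanishes off a set of measure at most $m$.

\section{The De Giorgi method: abstract local boundedness and maximum principle}

\begin{proposition}\label{prop-DG}
Suppose that \eqref{FK2} holds with $\int_0^1\rho(m)\,dm/m<\infty$, and that $u\in W^{1,2}_A(B)$ satisfies \eqref{weak}. Let $\theta\in\Lipc(B)$ with $|\nabla_A\theta|\le1$, and let $\delta>0$. Then
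\[
u\le C(\lambda,\Lambda,\rho,\delta)\,\|u^+\|_{L^2(B)}+\delta\phi^*\qquad\text{a.e. on }\{\theta\ge\delta\}.
\]
If $u^+\in W^{1,2}_{A,0}(B)$, then $u\le C(\lambda,\Lambda,\rho,|B|)\,\phi^*$ a.e. in $B$.
\end{proposition}

\begin{proof}
Let $v=(u-k)^+$, and let $\psi\in\Lipc(B)$ with $0\le\psi\le1$. Testing \eqref{weak} with $\psi^2v$ gives
\[
\lambda\int\psi^2|\nabla_Av|^2\le2\Lambda\int\psi v|\nabla_Av||\nabla_A\psi|+\phi^*\int\big(\psi^2|\nabla_Av|+2\psi v|\nabla_A\psi|\big).
\]
Young's inequality then yields the Caccioppoli inequality
\begin{equation}\label{Cacc}
\int|\nabla_A(\psi v)|^2\le C_0\Big(\int v^2|\nabla_A\psi|^2+(\phi^*)^2|\{\psi v\ne0\}|\Big),\qquad C_0=C_0(\lambda,\Lambda).
\end{equation}

The numbers $\eps_j=8\sqrt{C_0}\,\rho(2^{-j})+2^{-j}$ are summable. Fix $j_0$ with $\sum_{j\ge j_0}\eps_j\le\delta$, and let $K=\phi^*+8^{j_0/2}\|u^+\|_2$, which we may assume positive. For $j\ge j_0$ put
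\[
t_j=\sum_{j_0\le i<j}\eps_i,\quad v_j=(u-Kt_j)^+,\quad\psi_j=\min\Big\{1,\frac{(\theta-t_j)^+}{\eps_j}\Big\},\quad U_j=\int_{\{\theta>t_j\}}v_j^2 .
\]
We claim that $U_j\le K^28^{-j}$. This holds for $j=j_0$. If it holds for $j$, Chebyshev's inequality gives $|\{\psi_jv_{j+1}\ne0\}|\le U_j/(K\eps_j)^2<2^{-j}$. By \eqref{FK2}, \eqref{Cacc} and $\phi^*\le K$,
\[
U_{j+1}\le\|\psi_jv_{j+1}\|_2^2\le8C_0\,\rho(2^{-j})^2\eps_j^{-2}U_j\le U_j/8 .
\]
This proves the claim, and so $u\le K\delta$ a.e. on $\{\theta\ge\delta\}$.

If $u^+\in W^{1,2}_{A,0}(B)$, the same argument with $\psi_j=1$, $U_j=\int_Bv_j^2$ and $\delta=1$ gives $u\le C\|u^+\|_2+\phi^*$ in $B$. Testing \eqref{weak} with $u^+$ gives $\lambda\|\nabla_Au^+\|_2\le\phi^*|B|^{1/2}$, and then $\|u^+\|_2\le C\phi^*$ by \eqref{FK2}.
\end{proof}

Since $A$ is bounded, $\theta$ can be a small multiple of $(r-|x-x_0|)^+$. With Lemma \ref{lem-Young}, this proves Theorem \ref{th-loc} under \eqref{Dini}. Applying the last assertion to $u-k$ for $k>\sup_{\partial\Omega}u$ proves Theorem \ref{th-max}.

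\section{Local boundedness in the plane}

In this section the coordinates are $(x,y)$, and $X=(\partial_x,f\partial_y)$ with $f=f(x,y)\ge0$.

\subsection{The gradient of the Green function}

\begin{proposition}\label{prop-G}
There are $L\in(0,1]$ and $C$, depending only on $\lambda$ and $\Lambda$, with the following property. Let $f$ and the symmetric matrix $M$ be smooth on $\R^2$, with
\[
0<\inf f\le\sup f<\infty,\qquad|f_y|\le L,\qquad\lambda I\le M\le\Lambda I .
\]
Let $G$ be the Dirichlet Green function of the form $\int MXu\cdot Xw$ in $\Sigma=(-1,1)\times\R$, with any pole. Then $\int_\Sigma|XG|\le C$.
\end{proposition}

\begin{proof}
We may assume that the pole lies on $y=0$. Constants $C$ depend only on $\lambda$ and $\Lambda$. The operator is uniformly elliptic, so $G$ is positive, has a logarithmic singularity, vanishes continuously on $\partial\Sigma$, and decays exponentially as $|y|\to\infty$. By the maximum principle each set $\{G>t\}$ is connected. For a regular value $t$, the set $\{G=t\}$ is a single Jordan curve around the pole: a component not enclosing the pole, or two components enclosing it, would bound a region where $G\equiv t$.

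Define the conjugate function $v$ by $v_y=(MXG)_1$ and $v_x=-f\,(MXG)_2$. Then
\[
|v_y|\le\Lambda|XG|,\qquad|v_x|\le\Lambda f|XG| .
\]
The function $v$ is well defined modulo $1$. Its branches solve an elliptic equation, so they obey the maximum principle. Along a regular level curve of $G$, the measure $|dv|$ is the flux of $G$, and $v$ maps the curve bijectively onto $\R/\mathbb Z$. The coarea formula therefore gives
\begin{equation}\label{area}
\lambda\int_{\{G\le t\}}|XG|^2\le t,\qquad\lambda\int_R|XG|^2\le\sup_RG\cdot\osc_{\partial R}v
\end{equation}
for every $t>0$ and every closed rectangle $R\subset\Sigma$ not containing the pole.

For $j\in\mathbb Z$, let the open interval $J_j$ be the projection of $\{G>2^j\}$ on the $x$-axis, and let $\delta_j$ be the supremum of $|y|$ on $\{G>2^j\}$. For $J=(a,b)$ write $J^D=(a+D,b-D)$. The letter $D$ always denotes an integer power of $2$. With $d\mu=f(x,0)^2dx$, put
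\[
\ell_j=|J_j\setminus J_{j+1}|,\qquad z_j=2^j\delta_j,\qquad Z=\sum_jz_j,\qquad s_j=\Big(\sum_D\big(D\,\mu(J_j^D)\big)^{1/8}\Big)^4 .
\]
Then $\sum\ell_j\le2$, and $Z<\infty$ by the behaviour of $G$ at the pole and at infinity.

\smallskip
\emph{Step 1: a bound for $s_j$.} Let $x\in J_{j+1}$. On the vertical line through $x$, the function $G$ passes from $2^j$ to $2^{j+1}$ within $|y|\le\delta_j$, where $f\ge(f(x,0)-L\delta_j)^+$. By Cauchy-Schwarz and \eqref{area},
\[
\frac{4^j}{2\delta_j}\int_{J_{j+1}}\big((f(x,0)-L\delta_j)^+\big)^2dx\le C2^j,\qquad\text{so}\qquad4^j\mu(J_{j+1})\le C(z_j+L^2z_j^2).
\]
For $i\ge j$ let $\ell_{ji}=\ell_j+\dots+\ell_i$. If $D<|J_j|$ and $i$ is the least index with $D<\ell_{ji}$, then $J_j^D\subset J_i$. Hence $s_j^{1/4}\le C\sum_{i\ge j}(\ell_{ji}\mu(J_i))^{1/8}$, and H\"older's inequality gives
\[
2^js_j\le C\sum_{i\ge j}2^{(j-i)/2}\big(\ell_{ji}\,4^i\mu(J_i)\big)^{1/2}\le C\sum_{i\ge j}2^{(j-i)/2}\big((\ell_{ji}z_{i-1})^{1/2}+Lz_{i-1}\big).
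\]
The double sum $\sum_{j\le i}2^{(j-i)/2}\ell_{ji}$ is at most $C\sum\ell_j\le C$. So Cauchy-Schwarz yields
\begin{equation}\label{sums}
\sum_j2^js_j\le C(\sqrt Z+LZ).
\end{equation}

\emph{Step 2: an estimate in horizontal bands.} Fix $j$ and write $J=J_j$, $r=|J|$. Suppose that $\delta\ge s_j$ and that $G\le k$ for $|y|\ge\delta$. For $D\le1$ put
\[
\eps(D)=\frac{D\mu(J^D)}{\delta^2}+L^2D\le2,\qquad\text{and let}\qquad\alpha=\sum_{D\le1}\eps(D)^{1/8}\le\Big(\frac{s_j}\delta\Big)^{1/4}+CL^{1/4}.
\]
We claim that
\begin{equation}\label{band}
\int_{(J\setminus J^{\tau r})\times(2\delta,4\delta)}|XG|\le Ck\delta\,(\alpha+\sqrt\tau),\qquad0<\tau\le1 .
\end{equation}
The same proof will apply to the reflected band. Let $Y=(\frac32\delta,\frac92\delta)$. We have
\begin{equation}\label{basic}
\int_{J^D}f(x,y)^2dx\le C\frac{\eps(D)\delta^2}D\quad(|y|\le5\delta),\qquad\int_{J^D\times Y}|XG|^2\le C\frac{k^2\delta}D .
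\end{equation}
The first inequality follows from $|f_y|\le L$. The second follows from the first and Caccioppoli's inequality $\int\psi^2|XG|^2\le Ck^2\int|X\psi|^2$, with a product cutoff $\psi$ supported in $J^{D/2}\times(\delta,5\delta)$.

Let $D\le r/8$ and $\eps=\eps(D/2)$. By \eqref{basic} we can choose $x_0\in J^{r/8}$, and $x_\pm$ in the two components of $J^{D/2}\setminus J^D$, such that
\[
\|v_y(x_0,\cdot)\|_{L^2(Y)}\le Ck\delta^{1/2}/r,\qquad\|v_y(x_\pm,\cdot)\|_{L^2(Y)}\le Ck\delta^{1/2}/D .
\]
In particular $v(x_0,\cdot)$ oscillates by at most $Ck\delta/r$ on $Y$. Again by \eqref{basic}, the function $\omega(y)=\int_{J^{D/2}}|v_x|\,dx$ satisfies $\|\omega\|_{L^2(Y)}\le C\eps^{1/2}k\delta^{3/2}/D$. The differences $\theta_\pm=v(x_\pm,\cdot)-v(x_0,\cdot)$ satisfy $|\theta_\pm|\le\omega$, so
\[
\sup_Y\theta_\pm^2\le\delta^{-1}\|\theta_\pm\|_2^2+2\|\theta_\pm\|_2\|\theta_\pm'\|_2\le C\eps^{1/2}(k\delta/D)^2 .
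\]
Choose $y_\pm$ in the two components of $Y\setminus[2\delta,4\delta]$ with $\omega(y_\pm)\le C\eps^{1/2}k\delta/D$. On the boundary of $[x_-,x_+]\times[y_-,y_+]$, the oscillation of $v$ is then at most $C(k\delta/D)(\eps^{1/4}+D/r)$. By \eqref{area},
\[
\int_{J^D\times(2\delta,4\delta)}|XG|^2\le C\frac{k^2\delta}D\Big(\eps(D/2)^{1/4}+\frac Dr\Big).
\]
For $D>r/8$ this already follows from \eqref{basic}. By Cauchy-Schwarz, the integral of $|XG|$ over $(J^D\setminus J^{2D})\times(2\delta,4\delta)$ is at most $Ck\delta(\eps(D/2)^{1/8}+(D/r)^{1/2})$. Summing over $D\le\tau r$ proves \eqref{band}.

\smallskip
\emph{Step 3: a bound for $Z$.} Let $t=2^j$ and $\delta=\delta_{j+4}+Ks_j$, with $K\ge1$ to be chosen. Step 2 applies with $k=16t$. Let $\tau_0$ be a small constant, and take $\tau\in[\tau_0/2,\tau_0]$ such that $\tau r$ is a power of $2$. By \eqref{band} and \eqref{basic} there is a line $y=y_1\in(2\delta,3\delta)$ on which
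\[
\int_{J\setminus J^{\tau r}}|XG|\,dx\le Ct(\alpha+\sqrt\tau),\qquad\int_{J^{\tau r}}f|XG|\,dx\le C\frac{t\alpha^4\delta}{\tau r}.
\]
If $\tau_0$ and $\alpha$ are small, the first integral is at most $t/2$. Since $G\le t$ for $x\notin J$, the function $w=(G-\frac32t)^+$ then vanishes on this line outside $J^{\tau r}$. Integrating by parts over $\{y>y_1\}$,
\[
\lambda\int_{\{y>y_1\}}|Xw|^2\le\Lambda\int_{\{y=y_1\}}wf|XG|\,dx\le C\frac{t^2\alpha^4\delta}{\tau r}.
\]
So on some line $y=y_2\in(3\delta,4\delta)$ we have $w^2\le r\int w_x^2\,dx\le Ct^2\alpha^4/\tau_0$.

With $\tau_0$ fixed, take $K$ large and $L$ small, so that $\alpha$ is as small as was required above and the last bound is at most $t^2/4$. Then $G\le2t$ on $y=y_2$, and the connected set $\{G>2t\}$ lies below this line. Arguing in the same way for $y<0$, we get $\delta_{j+1}\le4\delta_{j+4}+4Ks_j$. Multiply by $2^{j+1}$, sum over $j$, and use \eqref{sums}:
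\[
Z\le\tfrac12Z+CK(\sqrt Z+LZ).
\]
After decreasing $L$ once more, this gives $Z\le C$. By \eqref{sums}, the numbers $d_j=\delta_j+s_j$ then satisfy $\sum2^jd_j\le C$.

\smallskip
\emph{Step 4: summation.} Let $\delta$ run over the powers of $2$, so that the bands $S_\delta=\{2\delta<|y|<4\delta\}$ cover $\Sigma$ up to a null set. Let $j=j(\delta)$ be the least integer with $d_j\le\delta$. By \eqref{band} with $k=2^j$ and $\tau=1$, the part of $S_\delta$ over $J_j$ contributes at most $C2^j\delta$ to $\int|XG|$. Since $\delta<d_{j-1}$, these contributions add up to at most $C\sum2^jd_j$.

The rest of $S_\delta$ lies over the sets $J_i\setminus J_{i+1}$ with $i<j(\delta)$. There $G\le2^{i+1}$ and $\delta<d_i$. By \eqref{area} and Cauchy-Schwarz, such a piece contributes at most $C(2^i\ell_i\delta)^{1/2}$. Summing over $\delta<d_i$ and then over $i$ gives at most $C\sum_i(2^id_i\ell_i)^{1/2}\le C$.
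\end{proof}

\subsection{Boundedness of subsolutions}

With Lemma \ref{lem-Young}, the next result completes the proof of Theorem \ref{th-loc}.

\begin{proposition}\label{prop-plane}
Let $n=2$, and suppose that \eqref{FK} holds with $\rho(0+)=0$. Then every $u\in W_A^{1,2}(B)$ satisfying \eqref{weak} is locally bounded above in $B$.
\end{proposition}

\begin{proof}
We work near a point of $B$, taken to be the origin. If $A(0)=0$, the functions $w_s=(s-|\cdot|)^+$ satisfy $\|\nabla_Aw_s\|_1\le C\|w_s\|_1$, which contradicts \eqref{FK} as $s\to0$. So we may assume $a_{11}(0)>0$. Near the origin,
\[
\xi\cdot A\xi=a_{11}(\xi_1+\beta\xi_2)^2+a_{11}^{-1}(\det\sqrt A)^2\xi_2^2,\qquad\beta=a_{12}/a_{11},
\]
and $\beta$ and $\det\sqrt A$ are Lipschitz. Solve $\Psi_x=\beta(x,\Psi)$ with $\Psi(0,y)=y$. The map $(x,y)\mapsto(x,\Psi(x,y))$ is bi-Lipschitz near $0$. In the coordinates $(x,y)$ we have $|\nabla_Aw|\approx|Xw|$, where $f(x,y)=\det\sqrt A(x,\Psi(x,y))$ is Lipschitz. Absorbing the Jacobian, \eqref{weak} becomes
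\[
\int(MXu-\vec b)\cdot Xw\le0,\qquad 0\le w\in\Lipc(Q_0),
\]
in a small rectangle $Q_0$, with a new symmetric uniformly elliptic $M$ and a new bounded $\vec b$. Inequality \eqref{FK} persists up to constants.

Dilating $x$ multiplies $f$ by a small constant. Thus, after shrinking $Q_0$, we may assume that $Q_0=(-1,1)\times(-y_0,y_0)$ and $|f_y|\le L$, with $L$ from Proposition \ref{prop-G}. Extend $f$ to $\R^2$ by nearest point projection onto $\overline{Q_0}$. Extend $M$ with the same ellipticity bounds, and extend $\vec b$ by zero.

We first remove $\vec b$. Let $M_\eps$ be a mollification of $M$, let $f_\eps$ be a mollification of $f$ plus $\eps$, and let $X_\eps=(\partial_x,f_\eps\partial_y)$. Let $u_\eps\in H_0^1(\Sigma)$ solve $\int(M_\eps X_\eps u_\eps-\vec b)\cdot X_\eps w=0$ for all $w\in H^1_0(\Sigma)$. Then $X_\eps u_\eps$ is bounded in $L^2$. The Green representation and Proposition \ref{prop-G} give $|u_\eps|\le C\|\vec b\|_\infty$. Along a subsequence, $u_\eps$ has a weak-$*$ limit $u_0\in L^\infty$. Since $f_\eps\to f$ in $W^{1,1}_{\mathrm{loc}}$, we have $X_\eps u_\eps\to Xu_0$ in distributions, hence weakly in $L^2$. Also $M_\eps X_\eps w\to MXw$ strongly in $L^2$ for $w\in\Lipc(Q_0)$. Therefore $U=u-u_0$ satisfies
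\begin{equation}\label{hom}
\int MXU\cdot Xw\le0,\qquad0\le w\in\Lipc(Q_0).
\end{equation}

It remains to bound $U$ above near $0$. Suppose that $f(\cdot,0)$ vanished on a subinterval of $(-1,1)$. Then $f\le L|y|$ over that interval, and the functions $\chi(x)(s-|y|)^+$, with $\chi$ supported in it, would contradict \eqref{FK}. So $f$ is bounded below near two points $(a,0)$ and $(b,0)$ with $-1<a<0<b<1$.

Take smooth $U_i\to U$ with $XU_i\to XU$ in $L^2_{\mathrm{loc}}(Q_0)$, converging so fast that $\sup_i(|U_i|+|XU_i|)\in L^2_{\mathrm{loc}}$. By Fubini's theorem there is an open rectangle $Q\Subset Q_0$ containing $0$, with vertical sides near those two points, such that the $U_i$ are bounded in $H^1$ of each side. Hence there is $k$ with $U_i\le k$ on $\partial Q$ for all $i$. Test \eqref{hom} with $(U_i-k)^+\mathbf 1_Q$ and let $i\to\infty$. This gives $X(U-k)^+=0$ in $Q$. Poincar\'e's inequality in $x$, applied to the same test functions, then gives $U\le k$ in $Q$.
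\end{proof}

\section{The geometric setting}

\subsection{Geometric Faber-Krahn inequality}

\begin{lemma}\label{lem-geom}
Let $\Omega\subset I\times\R^{n-1}$ with $I$ a bounded interval, and let $A\ge cA_f$. Then \eqref{FK} holds in $\Omega$ with
\[
\rho(m)=C(n,c)\Big(\big|\{t\in I:f(t)<m^{1/(2n)}\}\big|+m^{1/(2n)}\Big).
\]
\end{lemma}

\begin{proof}
For measurable $E\subset I$ we have $\int_{E\times\R^{n-1}}|w|\le|E|\,\|\partial_1w\|_1$. Taking $E=I$ settles the case $m>1$. For $m\le1$, let $m(t)$ be the $(n-1)$-dimensional measure of the slice $\{w(t,\cdot)\ne0\}$. Let $E$ be the set of $t\in I$ for which $f(t)<m^{1/(2n)}$ or $m(t)>m^{(n-1)/n}$. The second alternative occurs on a set of measure at most $m^{1/n}$, so the integral over $E\times\R^{n-1}$ obeys the required bound. For $t\notin E$, the classical Sobolev inequality in $\R^{n-1}$ gives
\[
\int|w(t,x')|\,dx'\le Cm^{1/n}\int|\nabla_{x'}w|\,dx'\le Cm^{1/(2n)}\int f(t)|\nabla_{x'}w|\,dx' .
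\]
Now integrate in $t$.
\end{proof}

\subsection{A subsolution at one scale}

Let $n\ge3$ and $N\ge5$. We use coordinates $(\xi,\eta,\zeta)\in\R\times\R\times\R^{n-2}$, and put
\[
\kappa_N(\xi)=\frac{17}{(4-|\xi|)^2+N^{-2}},\quad Q=\{|\xi|\le4,\ |\eta|\le N,\ |\zeta|\le e^N\},\quad\Pi=\{|\xi|,|\eta|,|\zeta|\le1\}.
\]
Note that $1\le\kappa_N\le17N^2$ for $|\xi|\le8$. The next lemma gives a subsolution of height about $N$, although neither the width of $Q$ in $\xi$ nor the size of the right hand side depends on $N$.

\begin{lemma}\label{lem-block}
Write $\kappa=\kappa_N$. Let $\gamma(\xi)$ and $\vartheta(\xi,\eta)$ be smooth on $Q$, with $0\le\gamma\le\kappa$ and $0\le\vartheta\le\kappa e^\eta$, and with $\gamma=\kappa$ and $\vartheta=\kappa e^\eta$ for $|\xi|\ge1$. Let $\cD=(\partial_\xi,\gamma\partial_\eta,\vartheta\nabla_\zeta)$. There are a measurable symmetric matrix $M$ with $C_1^{-1}I\le M\le C_1I$, and a smooth $U\ge0$ supported in the interior of $Q$, such that $M\cD U$ is smooth,
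\[
U\text{ is constant and at least }N-4\text{ on }\Pi,\qquad\text{and}\qquad-\cD\cdot(M\cD U)\le C_1\mathbf 1_{Q\setminus\Pi}.
\]
The constant $C_1$ depends only on $n$.
\end{lemma}

\begin{proof}
We prescribe a function and its flux, and then read off the coefficients. This is a familiar device in counterexamples; see for instance \cite{So}.

Fix a smooth nondecreasing $\omega$ with $\omega=0$ on $(-\infty,1]$ and $\omega=1$ on $[2,\infty)$. On $Q$ define
\[
p(\xi)=\int_0^{|\xi|}\omega\kappa,\qquad R=1+e^{2\eta}+|\zeta|^2,\qquad P=\ln R-\eta,\qquad V=p+P .
\]
We have $p(3)\ge17/5>3$ and $p(4)\ge17N\arctan N>N$. Also $e^P=e^\eta+(1+|\zeta|^2)e^{-\eta}$ exceeds both $e^{|\eta|}$ and $2|\zeta|$, and is less than $e^2$ on $\Pi$. Thus
\begin{equation}\label{V}
V<2\text{ on }\Pi,\qquad V>3\text{ for }|\xi|\ge3,\qquad V>N\text{ on }\partial Q .
\end{equation}
Let $q=e^{2\eta}/R\in(0,1)$ and $\nu=e^\eta\zeta/R$. Then $|\nu|^2\le q(1-q)$, and
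\begin{equation}\label{ids}
P_\eta=2q-1,\quad e^\eta\nabla_\zeta P=2\nu,\quad q_\eta=2q(1-q),\quad e^\eta\dv_\zeta\nu=(n-2)q-2|\nu|^2 .
\end{equation}

For $|\xi|\ge2$ we have $\cD V=\kappa\,(\sgn\xi,\,2q-1,\,2\nu)$, so $\kappa\le|\cD V|\le\sqrt2\,\kappa$. In this region define
\[
H=\kappa\,(3q\sgn\xi,\ -1-q,\ -\nu).
\]
Then $|H|\le4\kappa$. Since $|\kappa'|/\kappa^2=2(4-|\xi|)/17<1/3$, we obtain the two key inequalities
\begin{align*}
H\cdot\cD V&=\kappa^2\big(1+2q(1-q)-2|\nu|^2\big)\ge\kappa^2,\\
\cD\cdot H&=3q|\kappa'|-\kappa^2\big(2q(1-q)+(n-2)q-2|\nu|^2\big)\le q\,(3|\kappa'|-\kappa^2)\le0 .
\end{align*}
Let $J=\cD V+\omega(|\xi|-1)(H-\cD V)$. This smooth field equals $\cD V$ for $|\xi|\le2$ and equals $H$ for $|\xi|\ge3$. By convexity,
\[
|J|\le4|\cD V|,\qquad J\cdot\cD V\ge\tfrac12|\cD V|^2 .
\]
For $|\xi|\le3$, the quantities $\kappa$, $|\kappa'|$ and $|p''|$ are bounded independently of $N$. Moreover $\cD\cdot\cD V=p''+\gamma^2P_{\eta\eta}+\vartheta^2\Delta_\zeta P$. So \eqref{ids} shows that $|\cD V|$ and $|\cD\cdot J|$ are at most $C(n)$ there. Hence $\cD\cdot J\le C(n)$ on all of $Q$.

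Set $M=I$ for $|\xi|\le2$, and elsewhere set
\[
M=I-\frac{\cD V\otimes\cD V}{|\cD V|^2}+\frac{J\otimes J}{J\cdot\cD V}.
\]
Then $M\cD V=J$. The displayed matrix is positive definite and depends continuously on the pair $(\cD V,J)/|\cD V|$. This pair lies in the compact set $\{(e,E):|e|=1,\ |E|\le4,\ E\cdot e\ge\frac12\}$, which gives the bounds on $M$.

Finally let $\beta(t)=\omega(t-1)\,\omega(N+1-t)$ and $U=\int_V^\infty\beta$. The function $\beta$ vanishes outside $(2,N)$, equals $1$ on $[3,N-1]$, and is nonincreasing on $[3,\infty)$. By \eqref{V}, $U$ has the stated support and the stated values on $\Pi$. Moreover
\[
-\cD\cdot(M\cD U)=\beta(V)\,\cD\cdot J+\beta'(V)\,J\cdot\cD V .
\]
Both terms vanish on $\Pi$. The first is at most $C(n)$. The second can be positive only where $V<3$. There $|\xi|<3$, so it too is at most $C(n)$.
\end{proof}

\subsection{Proof of the geometric theorems and of sharpness}

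\begin{proof}[Proof of Theorem \ref{th-geom}]
Let $\rho$ be as in Lemma \ref{lem-geom}. Since $\int_0^1|\{t\in I:f<\eps\}|\,d\eps/\eps=\int_I\ln(1/f)$, in case (1) we have $\int_0^1\rho(m)\,dm/m<\infty$, and Proposition \ref{prop-DG} applies. In case (2) we have $\rho(0+)=0$, and Proposition \ref{prop-plane} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-ex}]
We stack rescaled copies of the subsolution from Lemma \ref{lem-block}, each on the flat top of the previous one. Write points as $(x,y,z)\in\R\times\R\times\R^{n-2}$.

\smallskip
\emph{Step 1: the scales.} Let $r_k=8^{-k}$ and $F_k=\frac1{10}\ln(1/f(8r_k))$. The hypotheses imply that $F_k$ is nondecreasing, $F_k/k\to\infty$ and $\sum_{k\geq1}r_kF_k=\infty$. Put
\[
N_k=F_k-F_{k-1}+\min_{i\ge k}F_i/i .
\]
Then $N_k\to\infty$, and summation by parts gives $\sum r_kN_k=\infty$. Fix $k_0\ge1$ such that $N_k\ge5$ and $17N_k^2\le e^{\sqrt{N_k}}$ for $k\ge k_0$. For these $k$ set
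\[
\sigma_k=\sum_{i=k_0}^kN_i,\qquad\tau_k=\sum_{i=k_0}^k\sqrt{N_i},\qquad a_k=r_ke^{-\tau_k},\qquad c_k=r_ke^{2N_k-5\sigma_k},
\]
with $\sigma_{k_0-1}=\tau_{k_0-1}=0$. Then $\tau_k/k\to\infty$ and $\tau_k/\sigma_k\to0$. Also $\sigma_k\le2F_k$, so $e^{-5\sigma_k}\ge f(8r_k)$.

Let $Q_k$ and $\Pi_k$ be the images of $Q$ (with $N=N_k$) and $\Pi$ under $(x,y,z)=(r_k\xi,a_k\eta,c_k\zeta)$. Since $4r_{k+1}\le r_k$, $N_{k+1}a_{k+1}\le a_k$ and $e^{N_{k+1}}c_{k+1}\le c_k$, we have $Q_{k+1}\subset\Pi_k$. Moreover $Q_{k_0}\subset\Omega$ and $|Q_k|\le Ce^{-\sigma_k}$.

\smallskip
\emph{Step 2: the matrix $A$.} Fix a smooth $\Theta:\R\to[-2,2]$ with bounded derivatives and $\Theta(t)=t$ on $[-1,1]$. For $k\ge k_0$ let
\[
g_k(x)=\frac{a_k}{r_k}\kappa_{N_k}\Big(\frac x{r_k}\Big),\qquad h_k(x,y)=\frac{c_k}{r_k}\kappa_{N_k}\Big(\frac x{r_k}\Big)\exp\Big(N_k\Theta\Big(\frac y{N_ka_k}\Big)\Big),
\]
and let $g_k=h_k=1$ for integers $k<k_0$. For $k\ge k_0$ and $|x|\le8r_k$,
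\begin{equation}\label{order}
e^{-\tau_k}\le g_k\le e^{-\tau_{k-1}},\qquad e^{-5\sigma_k}\le h_k\le e^{-5\sigma_{k-1}} .
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. The functions $\chi_k(x)=\chi(x/(8r_k))-\chi(x/r_k)$, $k\in\mathbb Z$, form a partition of unity on $\R\setminus\{0\}$. Each $\chi_k$ is supported in $r_k/2\le|x|\le8r_k$ and equals $1$ on $r_k\le|x|\le4r_k$. Define
\[
g=\sum_k\chi_kg_k,\qquad h=\sum_k\chi_kh_k,\qquad A=\diag(1,g^2,h^2,\dots,h^2).
\]
By \eqref{order}, both $g$ and $h$ lie between $f(x)$ and $1$. The derivatives of order $s$ of $\chi_kg_k$ and $\chi_kh_k$ are bounded, respectively, by
\[
C_s(N_k/r_k)^{s+2}e^{-\tau_k}\qquad\text{and}\qquad C_s(N_k/r_k)^{s+2}e^{s\tau_k-\sigma_k}.
\]
Since $N_k\le\tau_k^2$, Step 1 shows that both bounds tend to zero faster than any power of $r_k$. So $g$ and $h$ are smooth across $x=0$.

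\smallskip
\emph{Step 3: the subsolutions.} For $|x|\le4r_k$ only the terms with index at least $k$ occur in $g$ and $h$. By \eqref{order} we have $g\le g_k$ and $h\le h_k$ there, with equality when $|x|\ge r_k$. Thus on $Q_k$ we have $\nabla_A=r_k^{-1}\cD$, where $\gamma=r_kg/a_k$ and $\vartheta=r_kh/c_k$ satisfy the hypotheses of Lemma \ref{lem-block}.

Let $U_k$ and $M_k$ be given by the lemma, viewed as functions of $(x,y,z)$, and put $u_k=r_kU_k$. The sets $Q_k\setminus\Pi_k$ are disjoint, and $\nabla u_k$ vanishes off $Q_k\setminus\Pi_k$. Define $M=M_k$ on $Q_k\setminus\Pi_k$ and $M=I$ elsewhere, and put
\[
\mathcal A=\sqrt A\,M\sqrt A,\qquad\phi_0=C_1\sum_{k\ge k_0}r_k^{-1}\mathbf 1_{Q_k\setminus\Pi_k}.
\]
Then \eqref{struc} holds, and $\phi_0\in L^p$ for all $p<\infty$. The components of $\nabla_A$ are divergence free vector fields, so for every $K$,
\begin{equation}\label{sub}
-\dv\mathcal A\nabla\sum_{k=k_0}^Ku_k\le\phi_0 .
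\end{equation}

\emph{Step 4: admissibility.} Let $Q_k'$ and $\Pi_k'$ be the projections of $Q_k$ and $\Pi_k$ on the $(y,z)$-space. The set $Q_k\setminus\Pi_k$ is the union of $\{|x|\le4r_k\}\times(Q_k'\setminus\Pi_k')$ and $\{r_k<|x|\le4r_k\}\times\Pi_k'$. Let $w\in\Lipc(\Omega)$. On the first set we use $|w|\le\int|w_x|\,dx$. On the second we use $|w|\le\int|w_y|\,dy$ and $g\ge a_k/r_k$. This gives
\[
\frac1{r_k}\int_{Q_k\setminus\Pi_k}|w|\le8\int_{\R\times(Q_k'\setminus\Pi_k')}|w_x|+2\int_{\{r_k<|x|\le4r_k\}}g\,|w_y| .
\]
In each term on the right, the domains of integration are disjoint for different $k$. Hence $\int\phi_0|w|\le10C_1\|\nabla_Aw\|_1$.

\smallskip
\emph{Step 5: the solution.} By Poincar\'e's inequality in $x$ and the Lax-Milgram theorem, $-\dv\mathcal A\nabla u=\phi_0$ has a unique solution $u\in W^{1,2}_{A,0}(\Omega)$. Subtract this equation from \eqref{sub} and test with $(\sum_{k\le K}u_k-u)^+$. It follows that $u\ge\sum_{k\le K}u_k$. Therefore
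\[
u\ge\sum_{k=k_0}^Kr_k(N_k-4)\qquad\text{a.e. on }\Pi_K .
\]
The right side tends to infinity, and the sets $\Pi_K$ shrink to the origin.

\smallskip
\emph{Step 6: the homogeneous equation.} Let $n\ge4$, and take $A,M,\phi_0,u$ as above in dimension $n-1$. Choose a bounded $\vec b$ with $\int\phi_0w=\int\vec b\cdot\nabla_Aw$ for all test functions $w$. Put
\[
\hat A=\begin{pmatrix}A&0\\0&1\end{pmatrix},\qquad\hat M=\begin{pmatrix}M&\vec b\\\vec b^{\,\mathrm{tr}}&C_2\end{pmatrix},\qquad\hat u=u-x_n,
\]
where $C_2=1+2C_1\|\vec b\|_\infty^2$. Then $\hat M$ is bounded and uniformly positive definite, and
\[
\hat M\nabla_{\hat A}\hat u=\big(M\nabla_Au-\vec b,\ \vec b\cdot\nabla_Au-C_2\big).
\]
The first block is annihilated by $\dv_A$, and the last component does not depend on $x_n$. So $\hat u$ is a weak solution of the homogeneous equation with matrix $\hat A^{1/2}\hat M\hat A^{1/2}$, and it is unbounded near the origin.
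\end{proof}

\begin{proof}[Proof of Theorem \ref{th-sharp}]
Define
\[
f(x)=\inf\{\eps\in(0,1]:\rho_\Phi(\eps^{2n})\ge|x|\},
\]
with $f(x)=1$ if the set is empty. This function is even and nondecreasing in $|x|$. It is positive for $x\ne0$ because $\rho_\Phi(0+)=0$, and it vanishes to infinite order at $0$ by Lemma \ref{lem-Young}(3). For $0<\eps\le1$,
\[
|\{f<\eps\}|\le2\rho_\Phi(\eps^{2n})\le|\{f\le\eps\}| .
\]
The second inequality and Lemma \ref{lem-Young}(2) give $\int_\R\ln(1/f)=\infty$. Since $f=1$ for large $|x|$, the divergence occurs at $0$, and Theorem \ref{th-ex} applies to $f$. The first inequality, Lemma \ref{lem-geom} and Lemma \ref{lem-Young}(3) show that every $A\ge A_f$ satisfies \eqref{FK} in $(-1,1)^n$ with $\rho=C\rho_\Phi$. By Lemma \ref{lem-Young}(1), it satisfies \eqref{OS}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CMR} D. Cruz-Uribe, S. F. MacDonald and S. Rodney, \emph{Bounded solutions of degenerate elliptic equations with an Orlicz-gain Sobolev inequality}, arXiv:2412.07540.

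\bibitem{Ko} L. Korobenko, \emph{Degenerate elliptic equations with $\Phi$-admissible weights}, arXiv:2501.11766.

\bibitem{Mem} L. Korobenko, C. Rios, E. Sawyer and R. Shen, \emph{Local boundedness, maximum principles, and continuity of solutions to infinitely degenerate elliptic equations with rough coefficients}, Mem. Amer. Math. Soc. \textbf{269} (2021), no. 1311. See also arXiv:1608.01630.

\bibitem{KRSS} L. Korobenko, C. Rios, E. Sawyer and R. Shen, \emph{The Moser method and boundedness of solutions to infinitely degenerate elliptic equations}, arXiv:2303.02873.

\bibitem{KoSa} L. Korobenko and E. Sawyer, \emph{Continuity of infinitely degenerate weak solutions via the trace method}, J. Funct. Anal. \textbf{281} (2021), no. 9, Paper No. 109170.

\bibitem{KuSt} S. Kusuoka and D. Stroock, \emph{Applications of the Malliavin calculus, II}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{32} (1985), 1--76.

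\bibitem{Ma} V. G. Maz'ya, \emph{On weak solutions of the Dirichlet and Neumann problems}, Trans. Moscow Math. Soc. \textbf{20} (1969), 135--172.

\bibitem{SaWh} E. T. Sawyer and R. L. Wheeden, \emph{Degenerate Sobolev spaces and regularity of subelliptic equations}, Trans. Amer. Math. Soc. \textbf{362} (2010), no. 4, 1869--1906.

\bibitem{So} J. Sou\v{c}ek, \emph{Singular solutions to linear elliptic systems}, Comment. Math. Univ. Carolin. \textbf{25} (1984), 273--281.

\end{thebibliography}

\end{document}
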